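\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sS}{\mathcal S}
\newcommand{\sR}{\mathcal R}
\newcommand{\E}{\mathscr E}
\newcommand{\sD}{\mathscr D}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
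\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Optimal rates for conductance models with stable-like jumps]{Optimal convergence rates for time-dependent random conductance models with stable-like jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of homogenization for random walks on $\Z^d$ with jump rates $w_{t,x,y}|x-y|^{-d-\alpha}$, for all $d\ge1$ and $\alpha\in(0,2)$. The coefficients are bounded, may vanish, are independent at each fixed time, and depend on time in an arbitrary measurable way. When their mean is constant and $d\ge2$, the quenched $L^2$-error at scale $k$, uniformly on bounded time intervals, is at most of order $k^{-1}$, $k^{-1}\log^{1/2}k$ and $k^{-(2-\alpha)}$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$, respectively. Further regimes appear when $d=1$. All the rates, including their logarithmic factors, are optimal. For $\alpha\ge1$ the exponent is twice the best one known before, even for static environments. The proofs use matrix concentration, weak Poincar\'e inequalities, and a decay estimate for the random evolution obtained by duality.
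\end{abstract}
\maketitle

\section{Introduction and main results}\label{s1}

The aim of this paper is to find the optimal rate of convergence in the homogenization of the parabolic operators $\partial_t-\LL_t^{k,\w}$ on $k^{-1}\Z^d$, where
\begin{equation}\label{e:op}
\LL_t^{k,\w}f(x):=k^{-d}\sum_{y\in k^{-1}\Z^d\setminus\{x\}}(f(y)-f(x))\frac{w_{k^\alpha t,kx,ky}(\w)}{|x-y|^{d+\alpha}},
\end{equation}
$d\ge1$, $\alpha\in(0,2)$, and $k\ge2$ is an integer. Let $E$ be the set of unordered pairs of distinct points of $\Z^d$, which we call edges. We work under the following hypothesis.

\medskip
\noindent{\bf Assumption (A)}: {\it There are constants $0<K_1\le K_2$ such that the following hold.
\begin{itemize}
\item[(i)] For each $e\in E$, the map $(t,\w)\mapsto w_{t,e}(\w)$ is measurable from $[0,\infty)\times\Omega$ to $[0,K_2]$.
\item[(ii)] For each fixed $t\ge0$, the random variables $\{w_{t,e}:e\in E\}$ are independent and have a common mean $\sK(t)\ge K_1$.
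\end{itemize}}

\medskip
The coefficients need not be positive or identically distributed. Nothing is required of their joint law at different times.

Fix $\sK>0$ and set $\bar\LL:=\sK\LL_0$, where
$$
\LL_0f(x):=\frac12\int_{\R^d}\frac{f(x+z)+f(x-z)-2f(x)}{|z|^{d+\alpha}}\,dz .
$$
For $\beta>0$ and an integer $j\ge0$, let
$$
\|f\|_{j,\beta}:=\sup_{x\in\R^d}(1+|x|)^{d+\beta}\sum_{i=0}^j|\nabla^if(x)|.
$$
Given $T>0$, let $\mathscr U_{\beta,T}$ be the class of $\bar u\in C^1([0,T];C_b^3(\R^d))$ such that $\|\bar u(t)\|_{3,\beta}+\|\partial_t\bar u(t)\|_{0,\beta}$ is bounded on $[0,T]$. Each $\bar u\in\mathscr U_{\beta,T}$ solves
\begin{equation}\label{e:lim}
\partial_t\bar u=\bar\LL\bar u+h,\qquad \bar u(0)=g,
\end{equation}
with $g:=\bar u(0)$ and $h:=\partial_t\bar u-\bar\LL\bar u$. The data obtained in this way include the classes $\mathscr S_{\beta,g,T}$ of \cite{CCKW-t}. They also include all smooth compactly supported $g$ and $h$, with $\beta=\alpha$.

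Let $\mu^{(k)}$ be $k^{-d}$ times the counting measure on $k^{-1}\Z^d$. Let $u_k^\w$ be the absolutely continuous $L^2(\mu^{(k)})$-valued solution of
\begin{equation}\label{e:eq}
\partial_tu_k^\w=\LL_t^{k,\w}u_k^\w+h\quad\text{on }[0,T]\times k^{-1}\Z^d,\qquad u_k^\w(0)=g .
\end{equation}
We extend $u_k^\w(t)$ to $\R^d$ by giving it the value $u_k^\w(t,z)$ on $z+(0,1/k]^d$. Finally, define
\begin{equation}\label{e:rho}
\rho_k:=\begin{cases}
k^{-(2-\alpha)},&\alpha\in(1,2),\ d\ge1,\\
k^{-1}\log^{1/2}k,&\alpha=1,\ d\ge1,\\
k^{-1},&\alpha\in(0,1),\ d\ge2,\\
k^{-1}\log^{1/2}k,&\alpha\in(1/2,1),\ d=1,\\
k^{-1}\log k,&\alpha=1/2,\ d=1,\\
k^{-1/2-\alpha},&\alpha\in(0,1/2),\ d=1.
\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Suppose that {\bf Assumption (A)} holds, and let $T,\beta>0$ and $N\ge2$. There are a constant $C=C(d,\alpha,\beta,K_1,K_2,\sK,T,N)$ and events $\Omega_k$ with $\Pp(\Omega_k)\ge1-Ck^{-N}$ such that, for all $k\ge2$, $\w\in\Omega_k$ and $\bar u\in\mathscr U_{\beta,T}$,
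\begin{equation}\label{e:main1}
\sup_{t\in[0,T]}\|u_k^\w(t)-\bar u(t)\|_{L^2(\R^d)}\le CM_1\Big(\rho_k+\int_0^T|\sK(k^\alpha s)-\sK|\,ds\Big)
\end{equation}
and
\begin{equation}\label{e:main2}
\sup_{t\in[0,T]}\|u_k^\w(t)-\bar u(t)\|_{L^2(\R^d)}\le C(M_1+M_2)\Big(\rho_k+\sup_{t\in[0,T]}\Big|\int_0^t(\sK(k^\alpha s)-\sK)\,ds\Big|\Big).
\end{equation}
Here $M_1:=\sup_t\|\bar u(t)\|_{3,\beta}$ and $M_2:=\sup_t\|\partial_t\bar u(t)\|_{2,\beta}$, and \eqref{e:main2} is asserted when $M_2<\infty$. The same bounds hold in $L^2(\mu^{(k)})$. In particular, almost surely they hold for all $k\ge k_0(\w)$, where $k_0(\w)<\infty$ does not depend on $\bar u$.
\end{theorem}

The second theorem shows that $\rho_k$ cannot be improved for any $d$ and $\alpha$. In it we take $\sK(t)\equiv\sK=1$ and $\bar u(t,x)=f(x)$ with $0\ne f\in C_c^\infty(\R^d)$, and we write
$$
\Err_k(w):=\Big(\Ee\sup_{t\in[0,T]}\|u_k^\w(t)-f\|^2\Big)^{1/2},
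$$
the norm being that of either $L^2(\R^d)$ or $L^2(\mu^{(k)})$. We call $w$ a \emph{static i.i.d.\ environment} if $w_{t,e}=w_e$, where the $w_e$ are i.i.d., bounded, non-negative and non-constant, with mean $1$.

\begin{theorem}\label{T2}
Let $d\ge1$, $T>0$ and $f$ be as above.
\begin{itemize}
\item[(i)] If $\alpha<1$, then $\liminf_k\rho_k^{-1}\Err_k(w)>0$ for every static i.i.d.\ environment $w$.
\item[(ii)] If $\alpha>1$, then $\liminf_k\rho_k^{-1}(\Err_k(w)+\Err_k(1))>0$ for every static i.i.d.\ environment $w$. Here $1$ denotes the constant environment.
\item[(iii)] If $\alpha=1$, there is an environment $w$ with values in $[1/2,3/2]$ and mean $1$, whose edge processes are independent and uniformly Lipschitz in time, such that $\liminf_k\rho_k^{-1}\Err_k(w)>0$.
\end{itemize}
\end{theorem}

For static environments we also obtain a resolvent estimate.

\begin{corollary}\label{C1}
Suppose that $w_{t,e}=w_e$ satisfies {\bf Assumption (A)} with mean $\sK$, and let $\lambda,\beta>0$. There is a constant $C$ such that, almost surely, for all $k\ge k_0(\w)$ and all $g\in C^3(\R^d)$ with $\|g\|_{3,\beta}<\infty$,
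$$
\|(\lambda-\LL^{k,\w})^{-1}(\lambda-\bar\LL)g-g\|_{L^2(\R^d)}\le C\rho_k\|g\|_{3,\beta}.
$$
\end{corollary}

\begin{remark}\label{R1}
We compare these statements with the two closest results, both due to Chen, Chen, Kumagai and Wang.
\begin{itemize}
\item[(1)] The problem \eqref{e:eq} was studied in \cite[Theorem 1.1]{CCKW-t}. Up to logarithmic factors and arbitrarily small losses, the exponent obtained there is
$$
\frac{2-\alpha}2\cdot\frac{d+2\beta}{2d+\alpha+2\beta}\quad(\alpha\ge1),\qquad
\max\Big\{\frac\alpha2\cdot\frac{d+2\beta}{2d+\alpha+2\beta},\ (1-\alpha)\wedge\frac d2\Big\}\quad(\alpha<1).
$$
The exponent in \eqref{e:rho} is strictly larger in every case, and it does not depend on the decay parameter $\beta$. Assumption (H) of \cite{CCKW-t} implies {\bf Assumption (A)}. We dispense with the restriction $d>\alpha$, the Kolmogorov condition in time, and the independence of different edges at different times. The environments in Theorem \ref{T2} satisfy Assumption (H), so $\rho_k$ is optimal in that setting too.
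\item[(2)] The contribution of the mean in \cite[Theorem 1.1]{CCKW-t} is $\pi(k^\alpha T)^{1/2}$, with $\pi(t)=t^{-1}\int_0^t|\sK(s)-\sK|^2ds$. The integral in \eqref{e:main1} is at most $T\pi(k^\alpha T)^{1/2}$. The bound \eqref{e:main2} needs only Ces\`aro convergence of $\sK(t)$ to $\sK$. For $h=0$, the signed integral in \eqref{e:main2} already appears in the time-change remark that ends \cite[Section 4]{CCKW-t}.
\item[(3)] For static i.i.d.\ coefficients and $1<\alpha<2\wedge d$, the resolvent rate $k^{-(2-\alpha)/2}$ was obtained in \cite{CCKW-s}, up to logarithms. It is suggested in \cite[Remark 1.2(2)]{CCKW-s} that this may be the true order, in contrast to the order $k^{-(2-\alpha)}$ of periodic media. Corollary \ref{C1} shows that the periodic rate does hold for independent conductances.
\end{itemize}
\end{remark}

\begin{example}
Let $\{Z_e\}$ be i.i.d., bounded and non-negative, with mean $1$.
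\begin{itemize}
\item[(1)] Let $(\varsigma_t)_{t\ge0}$ be any measurable process of bijections of $E$, independent of $Z$. Then $w_{t,e}=Z_{\varsigma_t(e)}$ satisfies {\bf Assumption (A)}. This covers conductances that are randomly translated or exchanged, for which different edges at different times are dependent.
\item[(2)] Let $w_{t,e}=(2+\sin t)Z_e$ and $\sK=2$. Then $\pi(t)$ does not tend to $0$, but \eqref{e:main2} gives the rate $\rho_k+k^{-\alpha}$.
\end{itemize}
\end{example}

For local operators, optimal rates in stochastic homogenization are well developed; see \cite{AKM,GNO}, and \cite{ABM,GX} for quantitative results with time-dependent coefficients. For stable-like operators in random media, qualitative limit theorems were proved in \cite{CCKW-q,CKW}. To our knowledge, the rates of \cite{CCKW-s,CCKW-t} were the best available for $\alpha\in(0,2)$. The critical index $\alpha=2$ was treated by Bou-Rabee and Dario \cite{BD} and by Chen, Gu and Wang \cite{CGW}, with rates logarithmic in $k$.

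More is known in periodic media on $\R^d$. Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ} obtained operator estimates of order $\varepsilon^\alpha$, $\varepsilon\log^2\varepsilon$ and $\varepsilon^{2-\alpha}$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$. Higher-order approximations are given in \cite{PSSZ2,CCKW-h}, and Dirichlet problems are treated in \cite{CCKW-p,KNW}. These works rely on periodicity, through the Gelfand transform or periodic correctors.

\begin{remark}
We describe the proof and the origin of its ingredients.
\begin{itemize}
\item[(1)] No corrector is constructed. We insert $\bar u$ into \eqref{e:eq} and split the remainder into a deterministic and a random part, as is done in \cite{CCKW-s,CCKW-t} for $\alpha<1$ and in \cite{BD} for $\alpha=2$. Instead of applying an energy estimate to the error, we prove that the random part decays under the random evolution (Proposition \ref{P:decay}). The use of such decay goes back to Gloria, Neukamm and Otto \cite{GNO}. We obtain it by a duality argument in the spirit of Aubin and Nitsche. That duality should improve the rate was anticipated, for $\alpha=2$, in \cite{BD}.
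\item[(2)] The edges of length about $r$ in a cube of side $r$ form a dense random graph, whose Laplacian concentrates in operator norm \cite{Ol,Tr}. This gives both the stochastic cancellation and a Poincar\'e inequality for degenerate weights. Exceptional cubes are handled by interpolation with a weighted $L^4$-norm. The resulting inequalities are related to the large-scale Poincar\'e inequalities of \cite{CCKW-s} and to the anchored Nash inequalities of \cite{MO}. They cost a small power of the elapsed time, but no function of $k$.
\item[(3)] All probabilistic estimates are made at one fixed time. By Fubini's theorem, the times at which they fail have very small Lebesgue measure. This is why the dynamics can be arbitrary.
\end{itemize}
\end{remark}

Section \ref{s2} contains the Poincar\'e-type inequalities and the decay estimate. In Section \ref{s3} we compare the scaled operators with $\bar\LL$ on smooth functions. The main results are proved in Section \ref{s4}. The Appendix states the concentration inequalities we use and verifies the properties of a weight.

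\section{Parabolic equations associated with the random operators}\label{s2}

\subsection{Notation and a weighted estimate}
We work on $\Z^d$, on the time interval $[0,T_k]$ with $T_k:=k^\alpha T$. Constants $c,C>0$ may depend on the parameters listed in Theorem \ref{T1}, but not on $k$, $t$ or $\w$. Since $\|f\|_{j,\beta}$ increases with $\beta$, we may assume $\beta\le\alpha\wedge\frac12$. Set
$$
\langle f,g\rangle:=k^{-d}\sum_{x\in\Z^d}f(x)g(x),\qquad\|g\|^2:=k^{-d}\sum_{x\in\Z^d}|g(x)|^2,\qquad\D:=\{1,2,4,\dots\}.
$$
For a function $f$ on $\R^d$, write $f_k:=f(\cdot/k)$.

Let $J(z):=|z|^{-d-\alpha}$. For $e=\{x,y\}$, put $J_e:=J(x-y)$ and $\nabla_eg:=g(y)-g(x)$, with any fixed orientation. Let $\Delta_e$ be the matrix $(\I_x-\I_y)(\I_x-\I_y)^{\mathsf T}$. For a bounded array $\zeta=(\zeta_e)$, define the bounded symmetric operator
$$
A[\zeta]:=\sum_{e\in E}\zeta_eJ_e\Delta_e,\qquad\text{so that}\qquad A[\zeta]g(x)=\sum_{y\ne x}\zeta_{x,y}J(x-y)(g(x)-g(y)).
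$$
For $r\in\D$, let $A^{(r)}[\zeta]$ be the part of this sum over $E_r:=\{\{x,y\}:r/2<|x-y|_\infty\le r\}$. We write
$$
H:=A[1],\quad A_t:=A[w_t],\quad\xi_{t,e}:=w_{t,e}-\sK(t),\quad B_t:=A[\xi_t]=A_t-\sK(t)H,\quad\E_t(g):=\langle g,A_tg\rangle .
$$

Let $P_{s,t}$ be the evolution defined by $\partial_tP_{s,t}=-A_tP_{s,t}$ and $P_{s,s}=I$. Let $\bar P_{s,t}:=\exp(-H\int_s^t\sK(\tau)d\tau)$. Both have non-negative doubly stochastic kernels, so they are contractions for $\|\cdot\|$.

The operator $H$ is the Fourier multiplier with symbol
$$
\m(p)=\sum_{z\ne0}J(z)(1-\cos p\cdot z)\asymp|p|^\alpha,\qquad p\in[-\pi,\pi]^d .
$$
We have $|e^{ip\cdot z}-1|\le2|p|^s|z|^s$ for $s\in[0,1]$, and $|p|^s\le Ck^{-s}(1+k^j\sum_i|e^{ip_i}-1|^j)$ for $0\le s\le j\le3$. So Plancherel's theorem gives
\begin{align}
\|\varphi(\cdot+z)-\varphi\|&\le C|z|^s\|H^{s/\alpha}\varphi\|,&&0\le s\le1,\label{e:shift}\\
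\|H^{s/\alpha}f_k\|&\le Ck^{-s}\|f\|_{j,\beta},&&0\le s\le j\le3.\label{e:smooth}
\end{align}

Let $b:=(d+\beta)/2\in(d/2,d)$. For $R\ge1$ define
$$
W_R(x):=(1+|x/R|^2)^{-b/2},\qquad W:=W_k.
$$
Then $\|W\|\le C$, and $|\nabla^if_k|\le Ck^{-i}\|f\|_{j,\beta}W$ for $i\le j$. Also $|\nabla W_R|\le CR^{-1}W_R$ and
\begin{equation}\label{e:peetre}
W_R(x+z)\le C(1+|z|/R)^bW_R(x).
\end{equation}
We check in the Appendix that if $|\zeta_e|\le K_2$ and $|g|+R|\nabla g|\le W_R$ on $\R^d$, then
\begin{equation}\label{e:point}
|A^{(r)}[\zeta]g|\le Cr^{-\alpha}(1\wedge r/R)W_R,\qquad r\in\D.
\end{equation}

We use the weighted $L^4$-norm
$$
\Lambda(g):=\Big(k^{-d}\sum_x|g(x)|^4W(x)^{-2}\Big)^{1/4}=\big\||g|^2/W\big\|^{1/2}.
$$
For every $U\subset\Z^d$,
\begin{equation}\label{e:Lam}
\|\I_Ug\|^2\le\|\I_UW\|\,\Lambda(g)^2,\qquad\|g\|\le C\Lambda(g),\qquad\Lambda(g)^2\le\|g/W\|_\infty\|g\|.
\end{equation}

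\begin{lemma}\label{L:weight}
Let $a:=d/\alpha$. For all $s\le t$,
$$\Lambda(P_{s,t}g)+\Lambda(\bar P_{s,t}g)\le C(1+t-s)^a\Lambda(g).$$
\end{lemma}

\begin{proof}
Let $R=k(1+t-s)^{2/\alpha}$. Summing \eqref{e:point} over $r$ and using $1\wedge r/R\le(r/R)^{\alpha/2}$, we get
$$|A_\tau W_R|\le CR^{-\alpha/2}W_R\le C(1+t-s)^{-1}W_R.$$
The identity $P_{s,t}W_R=W_R-\int_s^tP_{\tau,t}A_\tau W_R\,d\tau$ and Gronwall's lemma then give $P_{s,t}W_R\le CW_R$. Since $W\le W_R\le(R/k)^bW$, it follows that $P_{s,t}W\le C(1+t-s)^{2a}W$.

By the Cauchy--Schwarz inequality, $|P_{s,t}g|^2\le(P_{s,t}W)\,P_{s,t}(|g|^2/W)$. Divide by $W$ and use that $P_{s,t}$ is a contraction. The proof for $\bar P$ is the same.
\end{proof}

\subsection{Weak Poincar\'e inequalities}
In this subsection $t$ is fixed and dropped from the notation. Let $\theta\in(0,1/2)$ be a number depending only on $d$ and $\alpha$; it is chosen in \eqref{e:theta}. Set
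$$
\theta_1:=\frac{\alpha\theta}8,\qquad n:=\frac{2d+4}\theta,\qquad\kappa:=1\wedge\frac{d+\alpha}2,\qquad\nu:=\frac\kappa\alpha .
$$
Note that $\nu>1$ if $\alpha<1$, and $\nu=1/\alpha>1/2$ if $\alpha\ge1$.

For $r\in\D$, let $\mathscr Q_r$ be the partition of $\Z^d$ into the cubes $rj+\{0,\dots,r-1\}^d$, $j\in\Z^d$. For $Q\in\mathscr Q_r$, let $Q^*$ be the concentric cube of side $3r$. Assign each edge of $E_r$ to the cube of $\mathscr Q_r$ that contains its lexicographically smaller endpoint. An edge assigned to $Q$ has both endpoints in $Q^*$. Define two matrices indexed by $Q^*$:
$$
B_Q:=\sum_{e\text{ assigned to }Q}\xi_eJ_e\Delta_e,\qquad\widetilde B_Q:=\sum_{e\subset Q^*}\xi_e\Delta_e .
$$
Both annihilate constants, and $\|B_Q\|_{\rm op}\le Cr^{-\alpha}$ always. We call $Q$ \emph{regular} if
$$
\|B_Q\|_{\rm op}\le r^{-\alpha-d/2+\theta_1}\qquad\text{and}\qquad\|\widetilde B_Q\|_{\rm op}\le K_1|Q^*|/2 .
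$$
Let $\mathcal I_r$ be the union of the cubes $Q^*$ over all irregular $Q\in\mathscr Q_r$.

\begin{lemma}\label{L:good}
There is a constant $C_*$ such that, for every $N$, with probability at least $1-Ck^{-N}$,
\begin{equation}\label{e:G}
\|\I_{\mathcal I_r}W\|\le C_*r^{-n}\qquad\text{for all }r\in\D .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta_e^2=2\Delta_e$ and $\|\sum_{e\subset Q^*}\Delta_e\|_{\rm op}=|Q^*|$. So \eqref{e:tropp} applies to $B_Q$ with variance parameter at most $Cr^{-d-2\alpha}$, and to $\widetilde B_Q$ with variance parameter at most $Cr^d$. Hence
$$
\Pp(Q\text{ is irregular})\le Cr^d\big(e^{-cr^{2\theta_1}}+e^{-cr^d}\big).
$$
Put $m_Q:=\|\I_{Q^*}W\|^2$ and $S_r:=\sum_{Q\in\mathscr Q_r}m_Q\I_{\{Q\text{ irregular}\}}$. Then $\|\I_{\mathcal I_r}W\|^2\le S_r$, $\sum_Qm_Q\le C$ and $m_Q\le(3r/k)^d$. Thus $\Ee S_r\le C_jr^{-j}$ for every $j$. It suffices to show that, with the required probability, $S_r\le\Ee S_r+r^{-2n}$ for all $r$.

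If $r^{4n+d}>k^{1/2}$, Markov's inequality bounds the probability of failure by $C_jr^{2n-j}$. For large $j$, the sum over these $r$ is at most $Ck^{-N}$.

Suppose that $r^{4n+d}\le k^{1/2}$. Split $\mathscr Q_r$ into $3^d$ classes, in each of which the cubes $Q^*$ are disjoint. Within a class the indicators are independent. Since $\sum_Qm_Q^2\le C(r/k)^d$, Hoeffding's inequality bounds the probability of failure by
$$3^d\exp(-ck^dr^{-4n-d})\le3^d\exp(-ck^{1/2}).$$
There are at most $C\log k$ such values of $r$.
\end{proof}

Define
$$
o_Q(g):=\min_{u\in\R}\|\I_{Q^*}(g-u)\|,\qquad\osc_r(g)^2:=\sum_{Q\in\mathscr Q_r}o_Q(g)^2,
$$
and let $\osc_r'(g)^2$ be the same sum restricted to irregular cubes. If $g_{Q^*}$ denotes the average of $g$ on $Q^*$, then
\begin{equation}\label{e:var}
\sum_{e\subset Q^*}(\nabla_eg)^2=|Q^*|\sum_{x\in Q^*}(g(x)-g_{Q^*})^2=k^d|Q^*|\,o_Q(g)^2 .
\end{equation}
Each point lies in $3^d$ of the cubes $Q^*$. With \eqref{e:shift} and \eqref{e:var}, this gives
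\begin{equation}\label{e:osc}
\osc_r(g)\le Cr^s\|H^{s/\alpha}g\|\quad(0\le s\le1),\qquad\osc_r(g)\le C\osc_L(g)\quad(r\le L).
\end{equation}
For the second bound, note that $Q\subset Q'$ implies $Q^*\subset Q'^*$. Next, $|\langle\varphi,B_Qg\rangle|\le\|B_Q\|_{\rm op}\,o_Q(\varphi)\,o_Q(g)$. Therefore $B^{(r)}:=A^{(r)}[\xi]=\sum_{Q\in\mathscr Q_r}B_Q$ satisfies
\begin{equation}\label{e:Br}
|\langle\varphi,B^{(r)}g\rangle|\le Cr^{-\alpha}\osc_r(\varphi)\big(r^{\theta_1-d/2}\osc_r(g)+\osc_r'(g)\big).
\end{equation}

\begin{proposition}\label{P:poinc}
Suppose that \eqref{e:G} holds, and put $\sD(g):=\E(g)^{(1-\theta)/2}\Lambda(g)^\theta$. Then, whenever $\Lambda(g)<\infty$ and $\|\varphi\|<\infty$,
\begin{align}
\|H^{1/2}g\|&\le C\sD(g),\label{e:P1}\\
|\langle\varphi,Bg\rangle|&\le C\|H^\nu\varphi\|\,\sD(g).\label{e:P2}
\end{align}
\end{proposition}

\begin{proof}
Normalize $\Lambda(g)=1$, and let $q:=\E(g)^{1/2}$. Then $q\le C$ and $\osc_r(g)\le C$. If $Q$ is regular, \eqref{e:var} yields
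$$
\sum_{e\subset Q^*}w_e(\nabla_eg)^2\ge\big(K_1|Q^*|-\|\widetilde B_Q\|_{\rm op}\big)k^do_Q(g)^2\ge cr^dk^do_Q(g)^2 .
$$
Since $J_e\ge cr^{-d-\alpha}$ for $e\subset Q^*$, the regular cubes contribute at most $Cr^\alpha q^2$ to $\osc_r(g)^2$. The irregular cubes are controlled by \eqref{e:Lam} and \eqref{e:G}. We obtain
\begin{equation}\label{e:osc2}
\osc_r'(g)\le Cr^{-n/2},\qquad\osc_r(g)\le C(r^{\alpha/2}q+r^{-n/2}).
\end{equation}

If $q=0$, letting $L\to\infty$ in \eqref{e:osc} shows that $\osc_r(g)=0$ for all $r$, so $g=0$. Thus $q>0$, and we can choose $L\in\D$ with $L\asymp q^{-2/n}$. Apply \eqref{e:osc2} at scale $r\vee L$, together with \eqref{e:osc}. Since $\alpha/n\le\theta/2$,
$$
\osc_r'(g)\le\osc_r(g)\le C(r\vee L)^{\alpha/2}q\le Cr^{\alpha/2}q^{1-\theta/2}.
$$
Take geometric means, with weights $1-\theta/2$ and $\theta/2$, of this bound and the bounds $\osc_r(g)\le C$ and $\osc_r'(g)\le Cr^{-n/2}$. As $n\theta/4=d/2+1$, the result is
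\begin{equation}\label{e:osc3}
\osc_r(g)\le Cr^{\alpha/2-2\theta_1}q^{1-\theta},\qquad\osc_r'(g)\le Cr^{\alpha/2-d/2-1}q^{1-\theta}.
\end{equation}

By \eqref{e:var}, $\|H^{1/2}g\|^2\le C\sum_{r\in\D}r^{-\alpha}\osc_r(g)^2$, so \eqref{e:P1} follows. By \eqref{e:Br}, \eqref{e:osc3} and \eqref{e:osc} with $s=\kappa$,
$$
|\langle\varphi,Bg\rangle|\le C\|H^\nu\varphi\|\,q^{1-\theta}\sum_{r\in\D}r^{\kappa-(d+\alpha)/2}(r^{-\theta_1}+r^{-1}).
$$
The series converges because $\kappa\le(d+\alpha)/2$.
\end{proof}

\subsection{Large time estimates for the evolution}
Set
$$
\delta:=\frac{2\nu-1}4\wedge\frac18,\qquad\gamma:=(\nu\wedge1)-\frac\delta2>\frac12 .
$$
We now fix $\theta\in(0,1/2)$ so small that
\begin{equation}\label{e:theta}
\chi:=\frac{1+\theta}2-\gamma(1-\theta)+a\theta<0,\qquad
\frac12+\frac{3a\theta-2\delta-(\gamma+\frac12)(1-\theta)}{1+\theta}\le-\gamma-\delta .
\end{equation}
This is possible, since at $\theta=0$ the two expressions equal $\frac12-\gamma$ and $-\gamma-2\delta$. The following estimate is deterministic.

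\begin{proposition}\label{P:decay}
Suppose that \eqref{e:G} holds at every time in $[s,s+S]$, where $1\le S<\infty$. Let $F$ satisfy $\Lambda(F)\le1$ and $\|\bar P_{s,s+\tau}F\|\le(1+\tau)^{-\gamma}$ for $0\le\tau\le S$. Then, for $1\le\tau\le S$ and $\|\psi\|<\infty$,
\begin{equation}\label{e:decay}
|\langle\psi,(P_{s,s+\tau}-\bar P_{s,s+\tau})F\rangle|\le C\|H^\nu e^{-K_1\tau H/2}\psi\|+C\tau^{-\gamma-\delta}\|\psi\|,
\end{equation}
where $C$ does not depend on $S$.
\end{proposition}

\begin{proof}
We may take $s=0$. Write $\sD_t$ for the functional of Proposition \ref{P:poinc} at time $t$. Let
$$
y(t):=P_{0,t}F,\qquad M:=1\vee\sup_{t\le S}(1+t)^\gamma\|y(t)\|<\infty .
$$
Lemma \ref{L:weight} and the energy identity give
\begin{equation}\label{e:en}
\Lambda(y(t))\le C(1+t)^a,\qquad2\int_\tau^S\E_t(y(t))\,dt\le\|y(\tau)\|^2\le M^2(1+\tau)^{-2\gamma}.
\end{equation}

{\bf Step 1.} By H\"older's inequality and \eqref{e:en}, for $1\le\tau\le S$,
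$$
\int_\tau^{2\tau\wedge S}\sD_t(y(t))\,dt\le C\tau^{(1+\theta)/2}(M\tau^{-\gamma})^{1-\theta}\tau^{a\theta}=CM^{1-\theta}\tau^\chi .
$$
On $[0,1]$ the integrand is bounded by $C$. Since $\chi<0$, summation over $\tau\in\D$ gives
\begin{equation}\label{e:step1}
\int_0^S\sD_t(y(t))\,dt\le CM^{1-\theta}.
\end{equation}

{\bf Step 2.} Fix $\tau\in[1,S]$. By \eqref{e:en}, there is $t_0\in[\tau/4,\tau/2]$ with $\E_{t_0}(y(t_0))\le CM^2\tau^{-1-2\gamma}$. Then \eqref{e:P1} gives
$$
\|H^{1/2}y(t_0)\|\le CX,\qquad X:=M^{1-\theta}\tau^{a\theta-(\gamma+1/2)(1-\theta)}.
$$
For $t\in[t_0,\tau]$, let $\bar y(t):=\bar P_{t_0,t}y(t_0)$ and $\phi(t):=y(t)-\bar y(t)$. The operator $H$ is bounded and $\nu-\frac12\ge2\delta$. So the spectral theorem and Lemma \ref{L:weight} give
$$
\|H^\nu\bar y(t)\|\le C(1+t-t_0)^{-2\delta}X,\qquad\Lambda(\phi(t))\le C\tau^{2a}.
$$
We have $\partial_t\phi=-A_t\phi-B_t\bar y$ and $\phi(t_0)=0$. By \eqref{e:P2} and Young's inequality,
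\begin{align*}
\frac12\frac d{dt}\|\phi\|^2&\le-\E_t(\phi)+C\|H^\nu\bar y\|\,\Lambda(\phi)^\theta\,\E_t(\phi)^{(1-\theta)/2}\\
&\le C\big((1+t-t_0)^{-2\delta}X\tau^{2a\theta}\big)^{2/(1+\theta)}.
\end{align*}
Integrate over $[t_0,\tau]$, using $4\delta<1$. The second condition in \eqref{e:theta} then gives
\begin{equation}\label{e:step2}
\|\phi(\tau)\|\le C\tau^{1/2}\big(X\tau^{2a\theta-2\delta}\big)^{1/(1+\theta)}\le CM^{1-\theta}\tau^{-\gamma-\delta}.
\end{equation}

{\bf Step 3.} Duhamel's formula on $[0,t_0]$ shows that
$$
y(\tau)-\bar P_{0,\tau}F=\phi(\tau)-\int_0^{t_0}\bar P_{t,\tau}B_ty(t)\,dt .
$$
For $t\le t_0\le\tau/2$, we have $\|H^\nu\bar P_{t,\tau}\psi\|\le\|H^\nu e^{-K_1\tau H/2}\psi\|$. Hence \eqref{e:P2}, \eqref{e:step1} and \eqref{e:step2} yield \eqref{e:decay} with $CM^{1-\theta}$ in place of $C$.

It remains to bound $M$. Since $\|H^\nu e^{-K_1\tau H/2}\|_{\rm op}\le C\tau^{-\nu}\le C\tau^{-\gamma}$, the estimate just proved and the hypothesis on $F$ give $\|y(\tau)\|\le CM^{1-\theta}\tau^{-\gamma}$ for $1\le\tau\le S$. Also $\|y(t)\|\le C$ for $t\le1$. Thus $M\le CM^{1-\theta}$, that is, $M\le C$.
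\end{proof}

\section{Differences between the scaled operators and the limit}\label{s3}

We begin with the deterministic part. Define
$$\sR f:=Hf_k+k^{-\alpha}(\LL_0f)_k\quad\text{on }\Z^d.$$

\begin{lemma}\label{L:cons}
For $f\in C^2(\R^d)$, we have $\|\sR f\|\le Ck^{-2}\|f\|_{2,\beta}$.
\end{lemma}

\begin{proof}
Assume $\|f\|_{2,\beta}=1$. Let $g_x(z):=f_k(x+z)+f_k(x-z)-2f_k(x)$ and $G_x:=g_xJ$. Then
$$
2\sR f(x)=\int_{\R^d}G_x(z)\,dz-\sum_{z\in\Z^d\setminus\{0\}}G_x(z).
$$
Put $\widetilde W(x,z):=W(x)+W(x+z)+W(x-z)$. For $i=0,1,2$,
$$|\nabla^ig_x(z)|\le Ck^{-2}|z|^{2-i}\widetilde W(x,z).$$
This follows from Taylor's formula if $|z|\le k$, and from $k^{-i}\le k^{-2}|z|^{2-i}$ if $|z|>k$.

Consequently, the integral of $|G_x|$ over $[-\frac12,\frac12]^d$ is at most $Ck^{-2}W(x)$. On the unit cube centred at $z\in\Z^d\setminus\{0\}$, we have $|\nabla^2G_x|\le Ck^{-2}J(z)\widetilde W(x,z)$. The midpoint rule on these cubes gives
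$$
|\sR f(x)|\le Ck^{-2}\Big(W(x)+\sum_{z\ne0}J(z)\widetilde W(x,z)\Big),
$$
and Minkowski's inequality completes the proof.
\end{proof}

We turn to the random part, again at a fixed time. Let $\D_k:=\D\cap[1,k]$. For $\ell\in\D_k$, let $\Pi_\ell$ be the Fourier projection onto $\{\pi/(2\ell)<|p|_\infty\le\pi/\ell\}$. For the largest $\ell\in\D_k$, we use the whole set $\{|p|_\infty\le\pi/\ell\}$ instead. Thus $\sum_\ell\Pi_\ell=I$. Define
$$
V_k(\ell)^2:=\sum_{z\ne0}J(z)^2\Big(1\wedge\frac{|z|}k\Big)^2\Big(1\wedge\frac{|z|}\ell\Big)^2,\qquad
\sigma_k:=\begin{cases}k^{-1},&d+2\alpha>2,\\k^{-1}\log^{1/2}k,&d=1,\ \alpha=1/2,\\k^{-1/2-\alpha},&d=1,\ \alpha<1/2,\end{cases}
$$
so that $V_k(1)\asymp\sigma_k$. Define also
$$
\eta_k(\ell):=\begin{cases}k^{-1}\ell^{-1},&d+\alpha>2,\\ \sigma_k\,\ell^{-(\alpha\vee\frac12)}\big(1+(\ell k^{-1}\log k)^{1/2}\big),&d=1,\ \alpha\le1.\end{cases}
$$
For every $s\in(0,1]$ and $\ell\le k$,
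\begin{equation}\label{e:log}
\ell k^{-1}\log k\le(\ell/k)^s\log k\le C_s\ell^s .
\end{equation}
We claim that
\begin{equation}\label{e:V}
V_k(\ell)\big(\ell^{-d/2}+k^{-d/2}\log^{1/2}k\big)\le C\eta_k(\ell),\qquad\ell\in\D_k .
\end{equation}
If $d+\alpha>2$, then $V_k(\ell)^2\le k^{-2}\ell^{-\alpha}\sum_z|z|^{2-2d-\alpha}\le Ck^{-2}\ell^{-\alpha}$, and we use \eqref{e:log} and $(d+\alpha)/2>1$. If $d=1$ and $\frac12<\alpha\le1$, then $V_k(\ell)^2\le Ck^{-2}\ell^{1-2\alpha}$. If $d=1$ and $\alpha\le\frac12$, we use $V_k(\ell)\le V_k(1)$.

\begin{proposition}\label{P:force}
For every $N$ there are a constant $C$ and Borel sets $\mathscr G_k\subset[-K_2,K_2]^E$ containing $0$, such that $\Pp(\xi_t\in\mathscr G_k)\ge1-Ck^{-N}$ for each $t\ge0$, and the following holds. If $\xi\in\mathscr G_k$, then \eqref{e:G} is satisfied, and $B=A[\xi]$ obeys
\begin{equation}\label{e:force}
\Lambda(Bf_k)\le C\sigma_k\|f\|_{3,\beta},\qquad\|\Pi_\ell Bf_k\|\le C\eta_k(\ell)\|f\|_{3,\beta}
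\end{equation}
for all $f\in C^3(\R^d)$ and $\ell\in\D_k$.
\end{proposition}

\begin{proof}
Assume $\|f\|_{3,\beta}=1$.

{\bf Case 1:} $d\ge4$. Let $\mathscr G_k$ be the set where \eqref{e:G} holds. For $Q\in\mathscr Q_r$, we have $o_Q(f_k)\le C(r/k)\|\I_{Q^*}W\|$. This follows from the gradient bound if $r\le k$, and from $|f_k|\le CW$ if $r>k$. So $\osc_r(f_k)\le Cr/k$ and $\osc_r'(f_k)\le Cr^{1-n}/k$, and \eqref{e:Br} gives
$$
|\langle\varphi,B^{(r)}f_k\rangle|\le Ck^{-1}r^{1-\alpha-d/2+\theta_1}\osc_r(\varphi).
$$
By \eqref{e:osc}, $\osc_r(\Pi_\ell\psi)\le C(r/\ell)\|\psi\|$. Since $2-\alpha-d/2+\theta_1<0$, summation over $r$ gives the second bound in \eqref{e:force}.

The same display shows that $\|B^{(r)}f_k\|\le Ck^{-1}r^{1-\alpha-d/2+\theta_1}$. By \eqref{e:point}, $|B^{(r)}f_k|\le Ck^{-1}r^{1-\alpha}W$. Hence \eqref{e:Lam} gives $\Lambda(B^{(r)}f_k)\le Ck^{-1}r^{1-\alpha-d/4+\theta_1/2}$, which is summable over $r\in\D$.

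{\bf Case 2:} $d\le3$. The function $(1+|x|^2)^{b/2}f(x)$ has $H^3(\R^d)$-norm at most $C$. By Fourier inversion,
$$
f_k=\int_{\R^d}\hat c(p)f^p\,dp,\qquad f^p(x):=W(x)e^{ip\cdot x/k},\qquad\int_{\R^d}|\hat c(p)|^2(1+|p|)^6\,dp\le C .
$$
The Minkowski and Cauchy--Schwarz inequalities give $\Lambda(Bf_k)\le C\sN_0(\xi)$ and $\|\Pi_\ell Bf_k\|\le C\sN_\ell(\xi)$, where
$$
\sN_0(\xi)^2:=\int_{\R^d}\frac{\Lambda(A[\xi]f^p)^2}{(1+|p|)^6}\,dp,\qquad
\sN_\ell(\xi)^2:=\int_{\R^d}\frac{\|\Pi_\ell A[\xi]f^p\|^2}{(1+|p|)^6}\,dp .
$$
These are seminorms in $\xi$ that do not depend on $f$. We estimate their means and their Lipschitz constants with respect to $|\xi|_2:=(\sum_e\xi_e^2)^{1/2}$. We use repeatedly that $\int(1+|p|)^{-4}dp<\infty$.

By \eqref{e:peetre},
$$
|f^p(x+z)-f^p(x)|\le C(1+|p|)\Big(1\wedge\frac{|z|}k\Big)\min\Big\{1,\Big(1+\frac{|z|}k\Big)^bW(x)\Big\}.
$$
Since $2b<d+2\alpha$, we have $\sum_{|z|>k}J(z)^2(|z|/k)^{2b}\le C\sum_{|z|>k}J(z)^2$. Therefore
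\begin{equation}\label{e:vl}
v_\ell(x)^2:=\sum_{z\ne0}J(z)^2|f^p(x+z)-f^p(x)|^2\Big(1\wedge\frac{|z|}\ell\Big)^2\le C(1+|p|)^2V_k(\ell)^2W(x)^2 .
\end{equation}

First consider $\sN_\ell$. Plancherel's theorem gives $\|\Pi_\ell(\I_x-\I_{x+z})\|^2\le C(k\ell)^{-d}(1\wedge|z|/\ell)^2$. The $\xi_e$ are independent and centred, so
$$
\Ee\|\Pi_\ell Bf^p\|^2\le C\ell^{-d}\|v_\ell\|^2\le C(1+|p|)^2\ell^{-d}V_k(\ell)^2 .
$$
If $\|\psi\|=1$, then $\sum_x|\Pi_\ell\psi(x+z)-\Pi_\ell\psi(x)|^2\le Ck^d(1\wedge|z|/\ell)^2$. Hence
$$
|\langle\Pi_\ell\psi,Bf^p\rangle|\le k^{-d}|\xi|_2\Big(\sum_eJ_e^2|\nabla_ef^p|^2|\nabla_e\Pi_\ell\psi|^2\Big)^{1/2}\le C(1+|p|)k^{-d/2}V_k(\ell)|\xi|_2 .
$$
Thus $\Ee\sN_\ell\le C\ell^{-d/2}V_k(\ell)$ and $\sN_\ell(\xi)\le Ck^{-d/2}V_k(\ell)|\xi|_2$.

Next consider $\sN_0$. For each $x$, $Bf^p(x)$ is a linear combination of independent bounded centred variables, so $\Ee|Bf^p(x)|^4\le Cv_1(x)^4$. By \eqref{e:vl}, $\Ee\Lambda(Bf^p)^4\le C(1+|p|)^4\sigma_k^4$. Also $|Bf^p(x)|^2\le v_1(x)^2\sum_y\xi_{x,y}^2$. Bounding the $\ell^4$-norm by the $\ell^2$-norm, we get
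$$
\Lambda(Bf^p)\le k^{-d/4}\Big(\sum_x\frac{|Bf^p(x)|^2}{W(x)}\Big)^{1/2}\le C(1+|p|)k^{-d/4}\sigma_k|\xi|_2 .
$$
Thus $\Ee\sN_0\le C\sigma_k$ and $\sN_0(\xi)\le Ck^{-d/4}\sigma_k|\xi|_2$.

All these bounds remain true if $\xi$ is set to zero outside a finite set of edges. Apply \eqref{e:tal} to such truncations and pass to the limit by Fatou's lemma. With \eqref{e:V}, this shows that, with probability at least $1-Ck^{-N}$,
$$
\sN_0\le C\sigma_k(1+k^{-d/4}\log^{1/2}k)\le C\sigma_k,\qquad\sN_\ell\le C\eta_k(\ell)\quad\text{for all }\ell\in\D_k .
$$
Let $\mathscr G_k$ be the set where these inequalities and \eqref{e:G} hold.
\end{proof}

\section{Quantitative homogenization}\label{s4}

For $\bar u\in\mathscr U_{\beta,T}$, $t\in[0,T_k]$ and $x\in\Z^d$, put
$$
\bar U(t,x):=\bar u(k^{-\alpha}t,x/k),\qquad v(t,x):=u_k^\w(k^{-\alpha}t,x/k)-\bar U(t,x),\qquad F(t):=B_t\bar U(t).
$$
Subtracting \eqref{e:lim} from \eqref{e:eq} gives
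\begin{equation}\label{e:err}
v(t)=-\int_0^tP_{s,t}\Big(F(s)+\sK\,\sR\big(\bar u(k^{-\alpha}s)\big)+(\sK(s)-\sK)H\bar U(s)\Big)ds .
\end{equation}
Replacing $\bar u(t)$ by the step function with the same lattice values changes it by at most $CM_1/k$ in $L^2(\R^d)$. So the errors in $L^2(\R^d)$ and in $L^2(\mu^{(k)})$ differ by at most $CM_1/k\le CM_1\rho_k$, and it is enough to bound $\|v(t)\|$.

\subsection{Upper bounds}

\begin{proposition}\label{P:main}
Suppose that $\xi_t\in\mathscr G_k$ for every $t\in[0,T_k]$, and that $M_1\le1$. For $t\le T_k$, let
$$
Y(t):=\int_0^t\bar P_{s,t}F(s)\,ds,\qquad Z(t):=\int_0^t(P_{s,t}-\bar P_{s,t})F(s)\,ds .
$$
Then $\|Y(t)\|+\|Z(t)\|\le C\rho_k$. If $\alpha<1$, then also $\|Z(t)\|\le C\sigma_k$.
\end{proposition}

\begin{proof}
For $\ell\in\D_k$ and $\tau\le T_k$, we have $\|\Pi_\ell\bar P_{s,s+\tau}\|_{\rm op}\le Ce^{-c\tau\ell^{-\alpha}}$. For the largest $\ell$ this holds because $\tau\ell^{-\alpha}\le C$. Hence, by \eqref{e:force},
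\begin{equation}\label{e:PF}
\|\Pi_\ell\bar P_{s,s+\tau}F(s)\|\le Ce^{-c\tau\ell^{-\alpha}}\eta_k(\ell).
\end{equation}
Integrating in $\tau$ and using the orthogonality of the $\Pi_\ell$, we obtain $\|Y(t)\|^2\le C\sum_{\ell\in\D_k}\ell^{2\alpha}\eta_k(\ell)^2$. This sum is bounded by a constant times
$$
\begin{cases}
k^{-2}\sum_{\ell\in\D_k}\ell^{2\alpha-2},&d+\alpha>2,\\
\sigma_k^2\log k,&d=1,\ 1/2\le\alpha\le1,\\
\sigma_k^2(1+k^{2\alpha-1}\log k),&d=1,\ \alpha<1/2.
\end{cases}
$$
In each case this is at most $C\rho_k^2$.

Since $\alpha\gamma<\alpha\wedge1$, \eqref{e:log} gives $\eta_k(\ell)\le C\sigma_k\ell^{-\alpha\gamma}$. Summing \eqref{e:PF} over $\ell$, we get $\|\bar P_{s,s+\tau}F(s)\|\le C\sigma_k(1+\tau)^{-\gamma}$. Also $\Lambda(F(s))\le C\sigma_k$. So Proposition \ref{P:decay} applies to $F(s)/(C\sigma_k)$. For $t-s\le1$ we simply use $\|F(s)\|\le C\sigma_k$. It follows that, for $\|\psi\|=1$,
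\begin{equation}\label{e:Z}
|\langle\psi,Z(t)\rangle|\le C\sigma_k\Big(1+\int_1^{T_k\vee1}\big(\|H^\nu e^{-K_1\tau H/2}\psi\|+\tau^{-\gamma-\delta}\big)d\tau\Big).
\end{equation}
Recall that $\gamma+\delta>\nu\wedge1$ and $\|H^\nu e^{-K_1\tau H/2}\psi\|\le C\tau^{-\nu}$.

If $\alpha<1$, then $\nu>1$, and \eqref{e:Z} is at most $C\sigma_k\le C\rho_k$. If $\alpha>1$, then $\nu=1/\alpha$, and \eqref{e:Z} is at most $Ck^{-1}T_k^{1-1/\alpha}\le Ck^{\alpha-2}$. If $\alpha=1$, then $\nu=1$. In that case the Cauchy--Schwarz inequality and the spectral theorem give, for any fixed $c>0$,
\begin{equation}\label{e:sq}
\int_1^{T_k\vee1}\|He^{-c\tau H}\psi\|\,d\tau\le C\log^{1/2}k\,\Big(\int_0^\infty\tau\|He^{-c\tau H}\psi\|^2d\tau\Big)^{1/2}\le C\log^{1/2}k .
\end{equation}
So \eqref{e:Z} is at most $Ck^{-1}\log^{1/2}k$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
Take $\mathscr G_k$ from Proposition \ref{P:force}, with $N+6$ in place of $N$. Let
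$$
\mathcal T(\w):=\{t\in[0,T_k]:\xi_t(\w)\notin\mathscr G_k\},\qquad\Omega_k:=\{|\mathcal T|\le k^{-4}\},
$$
where $|\cdot|$ is Lebesgue measure. By Fubini's theorem and Markov's inequality,
$$\Pp(\Omega_k^c)\le Ck^4T_kk^{-N-6}\le Ck^{-N}.$$
Fix $\w\in\Omega_k$ and assume $M_1\le1$. We estimate the three terms in \eqref{e:err}.

Replace $w_{t,e}$ by $\sK(t)$ for $t\in\mathcal T$, and let $\widetilde P$ and $\widetilde F$ be the objects associated with the new environment. Since $0\in\mathscr G_k$, Proposition \ref{P:main} applies to that environment. Duhamel's formula gives $\|P_{s,t}-\widetilde P_{s,t}\|_{\rm op}\le C|\mathcal T|$. Moreover $\widetilde F=F$ off $\mathcal T$, and $\|F\|+\|\widetilde F\|\le C$. Therefore
$$
\Big\|\int_0^tP_{s,t}F(s)\,ds\Big\|\le C\rho_k+C(1+T_k)|\mathcal T|\le C\rho_k .
$$
By Lemma \ref{L:cons}, the second term has norm at most $CT_kk^{-2}\le C\rho_k$. By \eqref{e:smooth}, $\|H\bar U\|\le Ck^{-\alpha}$. So the third term has norm at most $C\int_0^T|\sK(k^\alpha s)-\sK|ds$. This proves \eqref{e:main1}.

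For \eqref{e:main2}, assume $M_1+M_2\le1$. Only the third term needs a new estimate. Let $\Theta$ be the supremum on the right side of \eqref{e:main2}, and set
$$
\vartheta(t):=\int_0^t(\sK(s)-\sK)\,ds,\qquad\Phi:=H\bar U,\qquad\Xi(t):=\int_0^tP_{s,t}\vartheta'(s)\Phi(s)\,ds-\vartheta(t)\Phi(t).
$$
Then $|\vartheta|\le k^\alpha\Theta$, $\Xi(0)=0$, and $\partial_t\Xi=-A_t\Xi-\vartheta A_t\Phi-\vartheta\,\partial_t\Phi$. By \eqref{e:smooth},
$$\E_t(\Phi)\le K_2\|H^{3/2}\bar U\|^2\le Ck^{-3\alpha},\qquad\|\partial_t\Phi\|\le Ck^{-2\alpha}.$$
Hence
$$
\frac12\frac d{dt}\|\Xi\|^2\le\frac14\vartheta^2\E_t(\Phi)+|\vartheta|\,\|\partial_t\Phi\|\,\|\Xi\|\le Ck^{-\alpha}(\Theta^2+\|\Xi\|^2).
$$
Gronwall's lemma gives $\|\Xi\|\le C\Theta$ on $[0,T_k]$. As $\|\vartheta\Phi\|\le C\Theta$, the third term has norm at most $C\Theta$.

The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

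\begin{proof}[Proof of Corollary $\ref{C1}$]
Work in $L^2(\mu^{(k)})$, and let $\mathsf v(t):=\int_0^te^{s\LL^{k,\w}}(\LL^{k,\w}-\bar\LL)g\,ds$. This is the error $u_k^\w-\bar u$ for $\bar u(t)\equiv g$. By Theorem \ref{T1}, its norm is at most $C\rho_k\|g\|_{3,\beta}$ for $t\le1$.

Since $\mathsf v(t+s)=\mathsf v(t)+e^{t\LL^{k,\w}}\mathsf v(s)$, its norm is at most $C(1+t)\rho_k\|g\|_{3,\beta}$ for all $t\ge0$. The function to be estimated equals $\lambda\int_0^\infty e^{-\lambda t}\mathsf v(t)\,dt$ on the lattice. Passing to $L^2(\R^d)$ costs at most $Ck^{-1}\|g\|_{3,\beta}$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem $\ref{T2}$]
In this proof $k$ is large, and constants may depend on $f$ and on the law of $w$.

It suffices to treat the lattice norm. Indeed, $k\rho_k\to\infty$ except when $d\ge2$ and $\alpha<1$, and the two errors differ by at most $C/k$. In the exceptional case $\rho_k=k^{-1}$, and every step function on the grid $k^{-1}\Z^d$ is at $L^2(\R^d)$-distance at least $c/k$ from $f$.

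By Plancherel's theorem, $\|f(\cdot+\zeta)-f\|_{L^2(\R^d)}\ge c(1\wedge|\zeta|)$ for all $\zeta\in\R^d$. The function $f(\cdot+\zeta)-f$ is supported in two balls of fixed radius, and its gradient is bounded by $C(1\wedge|\zeta|)$. Comparing the integral with a Riemann sum, we get
\begin{equation}\label{e:low}
\|f_k(\cdot+z)-f_k\|\ge c(1\wedge|z|/k),\qquad z\in\Z^d .
\end{equation}
For a static environment, \eqref{e:err} reads
\begin{equation}\label{e:stat}
v(t)=-\int_0^te^{-sA}G\,ds,\qquad G:=Bf_k+\sR f,\qquad0\le A\le C .
\end{equation}
If the environment is i.i.d., then independence and \eqref{e:low} give
\begin{equation}\label{e:Glow}
\Ee\|G\|^2\ge\Ee\|Bf_k\|^2=\operatorname{Var}(w_e)\sum_{z\ne0}J(z)^2\|f_k(\cdot+z)-f_k\|^2\ge c\sigma_k^2 .
\end{equation}

{\bf Case 1:} $\alpha<1$. By \eqref{e:stat} and the spectral theorem, $\|v(1)\|\ge c\|G\|$. So $\Err_k(w)\ge c\sigma_k$, which proves (i) unless $d=1$ and $\alpha\ge1/2$.

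In the remaining case, $\rho_k=\sigma_k\log^{1/2}k$. On $\{\xi\in\mathscr G_k\}$, Proposition \ref{P:main} and Lemma \ref{L:cons} give $\|v(T_k)+Y(T_k)\|\le C\sigma_k$. Off this event the same norm is at most $Ck^\alpha$. Taking $N=10$, we obtain $\Ee\|v(T_k)+Y(T_k)\|^2\le C\sigma_k^2$. On the other hand,
$$
\Ee\|Y(T_k)\|^2=\frac{\operatorname{Var}(w_e)}{4\pi}\sum_{z\ne0}J(z)^2\|f_k(\cdot+z)-f_k\|^2\int_{-\pi}^\pi\Big(\frac{1-e^{-T_k\m(p)}}{\m(p)}\Big)^2|e^{ipz}-1|^2dp .
$$
For $2\le|z|\le k$, restrict the integral to $1/|z|\le p\le\pi$. It is then at least
$$c|z|^{2\alpha-1}\int_1^{\pi|z|}u^{-2\alpha}(1-\cos u)\,du.$$
This is at least $c|z|^{2\alpha-1}$, and at least $c\log|z|$ if $\alpha=1/2$. By \eqref{e:low}, $\Ee\|Y(T_k)\|^2\ge c\rho_k^2$. Since $\sigma_k=o(\rho_k)$, (i) follows.

{\bf Case 2:} $\alpha>1$. Let $\bar G:=Hf_k-\sR f$. Then $Af_k=G+\bar G$ and $\|\bar G\|\le Ck^{-\alpha}$. From $\partial_tv=-Av-G$ we get
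$$\frac d{dt}\langle f_k,v\rangle=-\langle G+\bar G,v\rangle-\langle f_k,G\rangle.$$
Integration over $[0,T_k]$ gives, in any static environment,
\begin{equation}\label{e:id}
\Big|\int_0^{T_k}\langle G,v(t)\rangle\,dt+T_k\langle f_k,G\rangle\Big|\le C\sup_{t\le T_k}\|v(t)\| .
\end{equation}
In the constant environment $G=\sR f$, and $T_k\|\sR f\|\le C$. So \eqref{e:id} yields $T_k|\langle f_k,\sR f\rangle|\le C\Err_k(1)$.

In the i.i.d.\ environment, \eqref{e:stat} shows that $-\langle G,v(t)\rangle$ is non-negative, and is at least $c\|G\|^2$ for $t\ge1$. Also $\Ee\langle f_k,G\rangle=\langle f_k,\sR f\rangle$. Taking expectations in \eqref{e:id} and using \eqref{e:Glow}, we find
$$
c(T_k-1)k^{-2}\le C\Err_k(w)+T_k|\langle f_k,\sR f\rangle|\le C(\Err_k(w)+\Err_k(1)).
$$
This proves (ii).

{\bf Case 3:} $\alpha=1$. We modulate the variance of the coefficients on about $\log k$ scales, each of which contributes a term of size $1/k$ to the mean error.

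For integers $j\ge20$ and $\ell\in\D$ with $2\le\ell\le2^{j/10}$, let $I_{j,\ell}:=[2^j-2\ell,2^j-\ell]$. These intervals have disjoint interiors, and $I_{j,\ell}\subset[2^{j-1},2^j]$. Put
$$
\mathfrak a_t(x):=\big(1\wedge\dist(t,I_{j,\ell}^c)\big)\cos(x_1/\ell)\quad\text{for }t\in I_{j,\ell},
$$
and $\mathfrak a_t:=0$ for all other $t$. Let $\{\mathfrak s_x\}$ be independent symmetric signs, and let $\varepsilon\in(0,1/2]$. Define
$$w_{t,x,x+\mathbf e_1}:=1+\varepsilon\,\mathfrak a_t(x)\mathfrak s_x,$$
and $w_{t,e}:=1$ on all other edges. The constants below do not depend on $\varepsilon$.

Let $\dd g:=g(\cdot+\mathbf e_1)-g$. Then $B_t=\varepsilon\,\dd^*\mathfrak a_t\mathfrak s\,\dd$. Define
$$
\sS g(t):=-\int_0^te^{-(t-s)H}B_sg(s)\,ds,\qquad[g]:=\sup_{t\le T_k}\|\dd g(t)\| .
$$
We have $\|\dd e^{-\tau H}\dd^*\|_{\rm op}\le C(1+\tau)^{-2}$ and $\|\dd\psi\|\le C\|H\psi\|$. Together with \eqref{e:sq} and duality, these give
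$$
[\sS g]\le C\varepsilon[g],\qquad\sup_{t\le T_k}\|\sS g(t)\|\le C\varepsilon[g]\log^{1/2}k .
$$
By Lemma \ref{L:cons}, $v$ differs by at most $C/k$ in norm from $\tilde v(t):=-\int_0^tP_{s,t}B_sf_k\,ds$. This function satisfies $\tilde v=\sS(f_k+\tilde v)$. So $[\tilde v]\le C\varepsilon/k$ for small $\varepsilon$, and $\tilde v=\sS f_k+\sS^2f_k+\sS^2\tilde v$. Since $\Ee\sS f_k=0$, for every $t\le T_k$,
\begin{equation}\label{e:exp}
\Err_k(w)\ge\|\Ee v(t)\|\ge\|\Ee\sS^2f_k(t)\|-C\varepsilon^3k^{-1}\log^{1/2}k-Ck^{-1}.
\end{equation}

Let $\phi:=\dd f_k$; by \eqref{e:low}, $\|\phi\|\asymp1/k$. Let $\Gamma(\tau)\in(0,C(1+\tau)^{-2}]$ be the diagonal entry of $\dd e^{-\tau H}\dd^*$, and let $\Gamma_\infty:=\int_0^\infty\Gamma(\tau)d\tau$. By the independence of the signs,
$$
\varepsilon^{-2}\,\Ee\sS^2f_k(t)=\int_0^te^{-(t-s)H}\dd^*(\mathfrak c_s\phi)\,ds,\qquad
\mathfrak c_s(x):=\mathfrak a_s(x)\int_0^s\mathfrak a_\tau(x)\Gamma(s-\tau)\,d\tau .
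$$
Take $t=2^j$, the largest power of $2$ not exceeding $T_k$. Recall that $\|e^{-\tau H}\dd^*\|_{\rm op}\le C(1+\tau)^{-1}$. The times $s\le t/2$ with $\mathfrak c_s\ne0$ have measure at most $Ct^{1/10}$, so they contribute at most $C/k$. For $s\in I_{j,\ell}$,
$$
|\mathfrak c_s(x)-\Gamma_\infty\cos^2(x_1/\ell)|\le\frac C{1+\dist(s,I_{j,\ell}^c)} .
$$
These differences contribute at most $Ck^{-1}\sum_{\ell}\ell^{-1}\log(2\ell)\le C/k$. So, up to an error of norm $C/k$, the integral equals
\begin{equation}\label{e:cos}
\Gamma_\infty\sum_{\ell\in\D,\ 2\le\ell\le t^{1/10}}\int_\ell^{2\ell}e^{-\tau H}\dd^*\big(\cos^2(x_1/\ell)\,\phi\big)\,d\tau .
\end{equation}

The symbol of $e^{-\tau H}\dd^*$ is $\Psi_\tau(p)=e^{-\tau\m(p)}(e^{-ip_1}-1)$. Since $\m^{1/2}$ is bounded, even and subadditive, $|\Psi_\tau(p+p')-\Psi_\tau(p')|\le C(1+\tau)|p|^{1/2}$. By \eqref{e:smooth}, $\|H^{1/2}\phi\|\le Ck^{-3/2}$. Hence, for $q\in\R$,
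$$
\big\|e^{-\tau H}\dd^*(e^{iqx_1}\phi)-\Psi_\tau(q\mathbf e_1)e^{iqx_1}\phi\big\|\le C(1+\tau)k^{-3/2}.
$$
Expand $\cos^2$ in exponentials and use $\Psi_\tau(0)=0$. Up to an error of norm $Ck^{1/5-3/2}$, \eqref{e:cos} equals
$$
\frac{\Gamma_\infty}4\,\phi(x)\sum_{q}\mathfrak b_qe^{iqx_1},\qquad\mathfrak b_q:=\int_\ell^{2\ell}\Psi_\tau(q\mathbf e_1)\,d\tau\quad\text{for }q=\pm2/\ell .
$$
Here $|\mathfrak b_q|\asymp1$, and the number of frequencies $q$ is comparable to $\log k$. Two distinct frequencies satisfy $ck^{-1/10}\le|q-q'|\le2$. Summation by parts then gives
$$\Big|k^{-d}\sum_x\phi(x)^2e^{i(q-q')x_1}\Big|\le Ck^{1/10-3}.$$
So the cross terms are negligible, and \eqref{e:cos} has norm at least $ck^{-1}\log^{1/2}k$. By \eqref{e:exp},
$$
\Err_k(w)\ge(c\varepsilon^2-C\varepsilon^3)k^{-1}\log^{1/2}k-Ck^{-1}.
$$
Choosing $\varepsilon$ small proves (iii).
\end{proof}

\section{Appendix}

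\subsection{Concentration inequalities}
Besides Hoeffding's inequality, we use the following two results.

The first is the matrix Hoeffding inequality \cite[Theorem 1.3]{Tr}, applied to $\pm\sum_iX_i$. Let $X_1,\dots,X_j$ be independent, centred, symmetric random matrices of size $m$. Suppose that $X_i^2\le Y_i^2$ for deterministic symmetric matrices $Y_i$, and let $\sigma^2:=\|\sum_iY_i^2\|_{\rm op}$ be the variance parameter. Then
\begin{equation}\label{e:tropp}
\Pp\Big(\Big\|\sum_iX_i\Big\|_{\rm op}\ge u\Big)\le2m\,e^{-u^2/(8\sigma^2)},\qquad u>0.
\end{equation}

The second is the concentration inequality for convex Lipschitz functions, due to Talagrand and Ledoux \cite[Theorem 6.10]{BLM}. Let $X\in[-K_2,K_2]^j$ have independent coordinates, and let $\sN$ be a seminorm on $\R^j$ with $\sN(x)\le L|x|_2$. Then
\begin{equation}\label{e:tal}
\Pp\big(\sN(X)>\Ee\sN(X)+u\big)\le e^{-u^2/(8K_2^2L^2)},\qquad u>0.
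\end{equation}

\subsection{Proof of \eqref{e:point}}
If $r\le R$, then \eqref{e:peetre} and the gradient bound give $|g(x+z)-g(x)|\le C(r/R)W_R(x)$ for $|z|_\infty\le r$. Since the sum of $J(z)$ over $r/2<|z|_\infty\le r$ is at most $Cr^{-\alpha}$, the claim follows.

If $r>R$, it suffices to show that
$$r^{-d}\sum_{|z|_\infty\le r}W_R(x+z)\le CW_R(x).$$
When $|x|_\infty\ge2r$, every term is at most $CW_R(x)$. When $|x|_\infty<2r$, we use $b<d$ to get
$$
r^{-d}\sum_{|y|_\infty\le3r}W_R(y)\le C(r/R)^{-b}\le CW_R(x).
$$
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABM} S. Armstrong, A. Bordas and J.-C. Mourrat: Quantitative stochastic homogenization and regularity theory of parabolic equations, {\it Anal. PDE}, \textbf{11} (2018), 1945--2014.

\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat: {\it Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, Cham, 2019.

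\bibitem{BD} A. Bou-Rabee and P. Dario: Quantitative homogenization for the critical long-range random conductance model, arXiv:2604.21143.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart: {\it Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, Oxford, 2013.

\bibitem{CCKW-q} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang: Homogenization of symmetric stable-like processes in stationary ergodic media, {\it SIAM J. Math. Anal.}, \textbf{53} (2021), 2957--3001.

\bibitem{CCKW-s} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang: Quantitative stochastic homogenization for random conductance models with stable-like jumps, {\it Probab. Theory Related Fields}, \textbf{191} (2025), 627--669.

\bibitem{CCKW-p} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang: Quantitative periodic homogenization for symmetric non-local stable-like operators, arXiv:2409.08120.

\bibitem{CCKW-t} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang: Quantitative homogenization on time-dependent random conductance models with stable-like jumps, arXiv:2511.22792.

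\bibitem{CCKW-h} X. Chen, Z.-Q. Chen, T. Kumagai and J. Wang: High-order convergence rates of periodic homogenization for symmetric L\'evy type operators, arXiv:2606.29131.

\bibitem{CGW} X. Chen, C. Gu and J. Wang: Quantitative stochastic homogenization for long-range random walks with critical jump index, arXiv:2604.21162.

\bibitem{CKW} X. Chen, T. Kumagai and J. Wang: Random conductance models with stable-like jumps: quenched invariance principle, {\it Ann. Appl. Probab.}, \textbf{31} (2021), 1180--1231.

\bibitem{GX} J. Geng and Q. Xu: Sharp error estimates in stochastic homogenization of parabolic systems with time-dependent coefficients, arXiv:2605.18201.

\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto: Quantification of ergodicity in stochastic homogenization: optimal bounds via spectral gap on Glauber dynamics, {\it Invent. Math.}, \textbf{199} (2015), 455--515.

\bibitem{KNW} K. Kim, S. Nowak and M. Weidner: Quantitative periodic homogenization and uniform regularity for nonlocal equations, arXiv:2610.37209.

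\bibitem{MO} J.-C. Mourrat and F. Otto: Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments, {\it J. Funct. Anal.}, \textbf{270} (2016), 201--228.

\bibitem{Ol} R.I. Oliveira: Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges, arXiv:0911.0600.

\bibitem{PSSZ} A. Piatnitski, V. Sloushch, T. Suslina and E. Zhizhina: Operator estimates in homogenization of L\'evy-type operators with periodic coefficients, arXiv:2412.20408.

\bibitem{PSSZ2} A. Piatnitski, V. Sloushch, T. Suslina and E. Zhizhina: Homogenization of L\'evy-type operators: operator estimates with correctors, arXiv:2601.06832.

\bibitem{Tr} J.A. Tropp: User-friendly tail bounds for sums of random matrices, {\it Found. Comput. Math.}, \textbf{12} (2012), 389--434.

\end{thebibliography}
\end{document}
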